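# Valid hook configurations avoiding a pattern of length three: all patterns and all weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant and Sankar enumerated the valid hook configurations of permutations avoiding 132, 231 or 312, and the pattern 321 was left open. We solve the 321 case. For all four patterns we also refine the enumeration by the sizes of the colour classes: for 312 and 321 by bijections with quadrant walks, and for 132 and 231 by a product formula. As an application, the number of permutations of length $n$ whose image under West's stack-sorting map avoids 321 is asymptotic to $K(6+2\sqrt5)^n n^{-\alpha}$, with an explicit irrational $\alpha\approx3.8318$. In particular, the generating function of the class $\mathrm{Av}(34251,35241,45231)$ is not D-finite.

## 1. Introduction

Let $\pi\in S_n$ have descents $d_1<\dots<d_k$. A *valid hook configuration* (VHC) of $\pi$ is a choice of *endpoints* $e_1,\dots,e_k$, with $d_r<e_r\le n$, such that:

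- **(H1)** $\pi_m<\pi_{e_r}$ whenever $d_r\le m<e_r$.
- **(H2)** For $r<s$, either $e_r\le d_s$ or $e_s<e_r$.

This is the definition of [4] in coordinates. The $r$th hook joins $(d_r,\pi_{d_r})$ to $(e_r,\pi_{e_r})$, no point lies above a hook, and hooks do not cross or overlap.

Put $d_0=0$ and $e_0=n+1$. A position $m\in[n]$ that is not an endpoint has *colour* $\max\{r:d_r<m<e_r\}$. Let $q_r$ be the number of positions of colour $r$. We call $(q_0,\dots,q_k)$ the *composition* of the configuration. Given weights $\kappa_1,\kappa_2,\dots$, define
$$V_n^\tau=\sum_{\mathcal H\in \mathrm{VHC}(\mathrm{Av}_n(\tau))}\kappa_{q_0}\kappa_{q_1}\cdots\kappa_{q_k},\qquad T(z)=\sum_{q\ge1}\kappa_qz^q .$$

The weights $\kappa_q=1$ count configurations. For the Catalan weights $\kappa_q=C_q$, Defant's Fertility Formula [5, 6] states that
$$|s^{-1}(\pi)|=\sum_{\mathcal H\in\mathrm{VHC}(\pi)}C_{q_0}\cdots C_{q_k},$$
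where $s$ is West's stack-sorting map. In that case $V_n^\tau=|s^{-1}(\mathrm{Av}_n(\tau))|$.

A permutation with a VHC ends in $n$. So for $\tau=213$ only the identity contributes, and for $\tau=123$ nothing contributes once $n\ge4$. Four patterns of length three remain.

### Previous results

- **312.** Defant [4, Theorem 4.2] gave a bijection from $\mathrm{VHC}(\mathrm{Av}_n(312))$ to the intervals of a poset of Motzkin paths. Sankar [13] converted these intervals into quadrant walks. She deduced that their number has order $\mu^nn^{-\alpha}$, with $\mu\approx5.729$ and $\alpha\approx4.515$, and that the generating function is not D-finite. Axelrod-Freed [1] studied the reduced configurations.
- **132 and 231.** Defant [4, Theorem 5.1] showed that these configurations are equinumerous with Fang's Motzkin–Tamari intervals [11]. He found an algebraic equation of degree 5 and the asymptotics, and Sankar [13] gave a bijection. For weights coming from troupes, Defant [8] proved that the generating function is algebraic whenever $T$ is.
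- **321.** Defant [4, Section 11] asked for nontrivial results on $|\mathrm{VHC}(\mathrm{Av}_n(321))|$. I know of none.
- **Stack-sorting preimages.** The patterns 231, 132 and 312 were settled by Zeilberger [15] and by Bouvel and Guibert [3]. Defant [7] completed the enumeration of $s^{-1}(\mathrm{Av}(B))$ for all $B\subseteq S_3$ except $B=\{321\}$. For that case the best bounds I know are those of [6]:
$$8.4199\le\lim_{n\to\infty}|s^{-1}(\mathrm{Av}_n(321))|^{1/n}\le 11.6569 .$$

### New results

For $\tau\in\{312,321\}$, a *$\tau$-walk* uses east steps $(1,0)$, south steps $(0,-1)$, and *jumps*. Each jump carries a list of positive integers.

- For $\tau=321$, there is one jump $(-j,i)$ for each $j\ge1$ and $i\ge0$. It carries the one-term list $(i+j)$.
- For $\tau=312$, there is one jump $(-j,\ a_1+\dots+a_j-1)$ for each nonempty list $(a_1,\dots,a_j)$ of positive integers. It carries that list.

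The *composition* of a walk starting at $(0,h)$ is $h+1$ followed by the lists of its jumps, in order. We write $\mathbb N=\{0,1,2,\dots\}$.

**Theorem 1.** *For $\tau\in\{312,321\}$ and $n\ge1$, there is a composition-preserving bijection from $\mathrm{VHC}(\mathrm{Av}_n(\tau))$ to the set of $\tau$-walks with $n-1$ steps that stay in $\mathbb N^2$, start on the vertical axis, and end at the origin.*

**Theorem 2.** *For $\tau\in\{132,231\}$, $n\ge1$ and arbitrary weights,*
$$V_n^\tau=\frac1{n(2n+1)}[z^{n+1}]\bigl(1+z^2T'(z)\bigr)^{2n+1}.$$
*Equivalently, suppose $\sum_q m_q=k+1$ and $\sum_q qm_q=n-k$. Then the number of configurations having exactly $m_q$ colour classes of size $q$, for each $q$, is*
$$\frac{2\,(2n-1)!}{(2n-k)!}\prod_{q\ge1}\frac{q^{m_q}}{m_q!}.$$
*In particular,*
$$|\mathrm{VHC}(\mathrm{Av}_n(\tau))|=\frac1{n(2n+1)}\sum_{k\ge0}\binom{2n+1}{k+1}\binom n{2k+1}.$$

Call the weights *regular* if all $\kappa_q\ge0$, $\kappa_1\kappa_2>0$, the series $T$ has radius of convergence $\rho\in(0,\infty]$, and $T'(y)\to\infty$ as $y\uparrow\rho$. Both $\kappa_q=1$ and $\kappa_q=C_q$ are regular. Define
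$$\chi_{321}(u,y)=\frac1u+\frac1y+u\,\frac{T(y)-T(u)}{y-u}\qquad(0<u,y<\rho),$$
$$\chi_{312}(u,y)=\frac1u+\frac1{y\,(1-uT(y))}\qquad(0<y<\rho,\ \ 0<uT(y)<1).$$
When $y=u$, the divided difference means $T'(u)$.

**Theorem 3.** *For regular weights and $\tau\in\{132,231,312,321\}$, we have $V_n^\tau\sim K\mu^nn^{-\alpha}$ for some $K>0$, where $\mu$ and $\alpha$ are as follows.*

*(a) If $\tau\in\{312,321\}$, then $\chi=\chi_\tau$ has a unique critical point, which is its minimum. Evaluating there,*
$$\mu=\chi,\qquad \alpha=1+\frac{\pi}{\arccos c},\qquad c=\frac{\chi_{uy}}{\sqrt{\chi_{uu}\chi_{yy}}}.$$

*(b) If $\tau\in\{132,231\}$, then $\mu=\min_{0<z<\rho}(1+z^2T'(z))^2/z$ and $\alpha=5/2$.*

The next two theorems solve the two open 321 problems.

**Theorem 4.** *Consider the $k$-step walks in $\mathbb N^2$ that start at the origin, use the steps $(1,0),(-1,0),(-1,1),(0,-1)$, and end on the horizontal axis. Let $\varepsilon(k)$ be their signed count, where a walk ending at $(a,0)$ has sign $(-1)^a$. Then*
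$$|\mathrm{VHC}(\mathrm{Av}_n(321))|=\sum_{k=0}^{n-1}\binom{n-1}k2^{\,n-1-k}\,\varepsilon(k).$$
*Let $\xi$ be the positive root of $\xi^4=\xi+1$. These numbers are asymptotic to $K\mu^nn^{-\alpha}$, where $K>0$ and*
$$\mu=2+\xi^2+\frac2\xi+\frac1{\xi^{2}}\approx5.7996,\qquad \alpha=1+\frac{\pi}{\arccos\bigl(\tfrac12\xi^{-3/2}\bigr)}\approx3.6377 .$$
*Their generating function is not D-finite.*

**Theorem 5.** *For some $K>0$,*
$$|s^{-1}(\mathrm{Av}_n(321))|\sim K\,(6+2\sqrt5)^n\,n^{-\alpha},\qquad \alpha=1+\frac{\pi}{\arccos\bigl(2/\sqrt{9+5\sqrt5}\,\bigr)}\approx3.8318 .$$
*The generating function of the class $s^{-1}(\mathrm{Av}(321))=\mathrm{Av}(34251,35241,45231)$ is not D-finite.*

The constants $K$ in Theorems 3(a), 4 and 5 are not determined explicitly. Section 7 also proves the remaining conjecture of [4].

Garrabrant and Pak [12] first constructed finitely based permutation classes with non-D-finite generating functions. Zinn-Justin [16] recently gave a compact example by exhibiting infinitely many singularities. Theorem 5 gives a small example by a different mechanism, an irrational exponent. The passage from walks to asymptotics and non-D-finiteness follows Denisov and Wachtel [10] and Bostan, Raschel and Salvy [2].

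## 2. Encoding hooks by colour sizes

Fix $0=d_0<d_1<\dots<d_k<n$ and put $d_{k+1}=n$. An *arch system* is a tuple $(e_1,\dots,e_k)$ with $d_r<e_r\le n$ that satisfies (H2) and in which no $e_r$ equals any $d_s+1$. Its colours and composition are defined as above.

For positive integers $q_0,\dots,q_k$, put
$$H(m)=\sum_{0\le r\le k,\ d_r<m}(q_r+1)\;-\;m .$$

The following lemma is a form of the classical Łukasiewicz encoding of noncrossing partitions. The link between VHCs and noncrossing partitions appears in [8].

**Lemma 6.** *Taking compositions is a bijection from arch systems to the sequences of positive integers $(q_0,\dots,q_k)$ satisfying*
$$H(m)\ge1\quad(1\le m\le n),\qquad H(n)=1. \tag{1}$$
*Moreover, if $r\ge1$ and $1\le j\le d_{r+1}-d_r$, then none of $d_r+1,\dots,d_r+j$ is an endpoint if and only if $q_r\ge j$.*

*Proof.* Given $q$, run a stack at times $m=1,\dots,n+1$. If $m=d_r+1$ with $0\le r\le k$, first push $q_r+1$ tokens labelled $r$. Then, at every time, pop one token. After time $m$ the stack holds $H(m)$ tokens. So (1) says exactly that the stack first becomes empty at time $n+1$.

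Suppose (1) holds, and let $e_r$ be the time at which the last token labelled $r$ is popped. Then $e_0=n+1$. The token popped at time $d_s+1$ has label $s$ and is not the last with that label, so $d_s+1$ is not an endpoint. If $r<s$ and $d_s<e_r$, the $s$-tokens are pushed on top of an $r$-token, so $e_s<e_r$. Thus we obtain an arch system. The label popped at time $m$ is
$$\lambda(m)=\max\{r:d_r<m\le e_r\},$$
so this arch system has composition $q$.

Conversely, take any arch system, with composition $q$, and define $\lambda$ by the same formula. By (H2), $\lambda(e_r)=r$. At every other position, $\lambda$ is the colour. Hence $\lambda$ takes the value $r$ exactly $q_r+1$ times, first at $d_r+1$ and last at $e_r$. In particular $q_r\ge1$.

Run the stack for this $q$. By induction on $m$, the labels present just before the $m$th pop are exactly the $r$ with $d_r<m\le e_r$, and the label popped is $\lambda(m)$. So (1) holds, and the stack recovers the arch system.

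For the last assertion, note that during the times $d_r+1,\dots,d_r+j$ the only push occurs at the first of them. The $r$-tokens are therefore popped consecutively, and they run out in this period exactly when $q_r+1\le j$. ∎

## 3. Proof of Theorem 1

Let $\tau\in\{312,321\}$. A *record* is a left-to-right maximum. Write $1=p_1<\dots<p_\ell$ for the positions of the records and $v_1<\dots<v_\ell=n$ for their values, and put $p_{\ell+1}=n+1$. The $t$th *run* consists of the $j_t=p_{t+1}-p_t-1$ positions strictly between $p_t$ and $p_{t+1}$.

**Step 1: the permutation.** We recall a classical fact (see [14]). Such sequences $p,v$ come from a $\tau$-avoiding permutation if and only if
$$v_t\ge p_{t+1}-1\qquad(1\le t\le\ell), \tag{2}$$
and this permutation is unique.

Indeed, (2) is necessary because the first $p_{t+1}-1$ entries are at most $v_t$. Given (2), fill in the runs from left to right. In run $t$, an unused value below $v_t$ is always available. The result avoids 321 exactly when we always choose the smallest such value. It avoids 312 exactly when we always choose the largest.

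For $\tau=321$, the descent bottoms $d_r+1$ $(r\ge1)$ are the first positions of the nonempty runs. For $\tau=312$, they are all the positions in the runs. In both cases the descent set depends only on $p$.

**Step 2: the hooks.** Condition (H1) holds if and only if every endpoint is a record. Sufficiency is clear. If (H1) holds and $e_r$ is not a record, then some $m<d_r$ satisfies
$$\pi_m>\pi_{e_r}>\pi_{d_r}>\pi_{d_r+1}.$$
Then $\pi_m\pi_{d_r}\pi_{d_r+1}$ is an occurrence of 321 and $\pi_m\pi_{d_r}\pi_{e_r}$ is an occurrence of 312, a contradiction.

Thus the VHCs of $\pi$ are the arch systems with no endpoint in a run. For $\tau=312$ this restriction is automatic. For $\tau=321$, Lemma 6 shows that it is equivalent to
$$q_r\ge j_t\quad\text{whenever } d_r=p_t. \tag{3}$$

So $\mathrm{VHC}(\mathrm{Av}_n(\tau))$ is in bijection with the triples $(p,v,q)$ satisfying (1), (2) and, when $\tau=321$, also (3).

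**Step 3: the walk.** Take a triple $(p,v,q)$, imposing (3) when $\tau=321$ but not yet imposing (1) or (2). Start at $(0,q_0-1)$ and read the *values* $1,\dots,n$ in order.

- At a non-record value, step east.
- At a value $v_t$ with $j_t=0$, step south.
- At a value $v_t$ with $j_t\ge1$, take the jump with horizontal displacement $-j_t$ whose list consists of the $q_r$ with $d_r+1$ in run $t$.

For $\tau=321$ the required jump is $(-j_t,q_r-j_t)$, which exists precisely because of (3).

This construction is a composition-preserving bijection onto the $n$-step $\tau$-walks in $\mathbb Z^2$ that start at some $(0,h)$ with $h\ge0$, end at abscissa $0$, and do not end with an east step. To invert it, read $v$ from the times of the non-east steps, the $j_t$ from their horizontal displacements, and $q$ from the starting point and the lists. Ending at abscissa $0$ is the condition $\sum_t j_t=n-\ell$.

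It remains to translate (1) and (2). After step $v_t$, the abscissa is
$$(v_t-t)-(j_1+\dots+j_t)=v_t-(p_{t+1}-1).$$
So (2) holds if and only if the abscissa is always nonnegative.

For both patterns, step $v_t$ changes the ordinate by
$$\sum_{r:\ d_r+1\text{ in run }t}(q_r+1)-(j_t+1).$$
For $t<\ell$ this equals $H(p_{t+1})-H(p_t)$. Since $H(1)=q_0$, the ordinate just before step $v_t$ is $H(p_t)-1$.

Also, $H(m)>H(p_t)$ for every $m$ in run $t$. For $\tau=312$ this holds because $H$ increases at each position of the run. For $\tau=321$ it follows from $H(p_t+i)=H(p_t)+q_r+1-i$ and $i\le j_t\le q_r$.

Therefore $H\ge1$ on $[n]$ if and only if the ordinate is nonnegative throughout the first $n-1$ steps. When this holds, $H(n)=1$ if and only if $j_\ell=0$ and $H(p_\ell)=1$. That says the last step is a south step from the origin. Deleting this forced step gives the required bijection. ∎

**Example.** Take $\pi=3142567$ and $\tau=321$, with endpoints $e_1=3$ and $e_2=6$. The composition is $(2,1,2)$. The walk starts at $(0,1)$ and has steps
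$$(1,0),\ (1,0),\ (-1,0),\ (-1,1),\ (0,-1),\ (0,-1).$$

For $\tau=312$, inequality (2) is also the order relation behind Defant's Motzkin intervals. Encoding the hooks by Lemma 6 is what makes the weight factor over the steps of the walk.

**A recurrence.** Give east and south steps weight 1, and give a jump the product of the $\kappa_a$ over the terms $a$ of its list. The total weight of the jumps $(-j,i)$ is
$$\omega(j,i)=\begin{cases}\kappa_{i+j}&(\tau=321),\\ [y^{i+1}]\,T(y)^j&(\tau=312).\end{cases}$$

Let $w_m(g,h)$ be the total weight of the $m$-step $\tau$-walks in $\mathbb N^2$ from $(g,h)$ to the origin. It is zero outside $\mathbb N^2$ and for $h>m$, and $w_0$ is the indicator function of the origin. Considering the first step gives
$$w_{m+1}(g,h)=w_m(g+1,h)+w_m(g,h-1)+\sum_{j=1}^g\sum_{i\ge0}\omega(j,i)\,w_m(g-j,h+i) \tag{4}$$
for $g,h\ge0$. Theorem 1 gives
$$V_n^\tau=\sum_{h\ge0}\kappa_{h+1}\,w_{n-1}(0,h). \tag{5}$$
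These formulas compute $V_n^\tau$ in polynomially many arithmetic operations.

For both patterns, $\omega(1,i)=\kappa_{i+1}$. Comparing (5) with (4) at $(g,h)=(1,0)$ therefore yields
$$V_n^\tau=w_n(1,0)-w_{n-1}(2,0). \tag{6}$$
This identity reduces the problem to walks with fixed starting points.

## 4. Proof of Theorem 3(a)

We use the following case of the results of Denisov and Wachtel [10, Theorems 1 and 6, Example 2].

> **Local limit theorem.** Let $X$ be a random vector in $\mathbb Z^2$ with mean zero, all moments finite, and correlation coefficient $r\in(-1,1)$. Suppose the differences of points in its support generate $\mathbb Z^2$. Let $P,Q\in\mathbb N^2$. Suppose that the walk with increments $X$ started at $P$, and the walk with increments $-X$ started at $Q$, can each travel arbitrarily far in the direction $(1,1)$ without leaving $\mathbb N^2$. Then the probability that the first walk stays in $\mathbb N^2$ for $m$ steps and is then at $Q$ is asymptotic to $A\,m^{-1-\pi/\arccos(-r)}$, for some $A>0$.

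To match the open cone used in [10], translate by $(1,1)$. The travelling hypothesis places $P$ and $Q$ in the sets $K_+$ of [10], where the two harmonic functions appearing in $A$ are positive.

**The critical point.** Expanding the definitions shows that, for both patterns,
$$\chi(u,y)=u^{-1}+y^{-1}+\sum_{j\ge1,\ i\ge0}\omega(j,i)\,u^jy^i .$$
So a step $(a,b)$ contributes its weight times $u^{-a}y^b$.

As a function of $(\log u,\log y)$, $\chi$ is strictly convex on an open convex domain. Hence it has at most one critical point, and it suffices to show that its infimum is attained.

For $\tau=312$ and fixed $y$, write
$$\chi=\frac{T(y)}{uT(y)}+\frac{1/y}{1-uT(y)}.$$
By Cauchy–Schwarz, the minimum over $u$ is attained and equals $f(y)^2$, where $f(y)=\sqrt{T(y)}+y^{-1/2}$. The function $f$ tends to infinity as $y\to0$. As $y\uparrow\rho$, either $T(y)\to\infty$ and so $f\to\infty$, or $T$ stays bounded and so $f'\to+\infty$. In both cases $f$ attains its minimum in $(0,\rho)$.

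For $\tau=321$, the terms $u^{-1}+y^{-1}$ let us restrict to $u,y\ge\epsilon$ for some small $\epsilon>0$. If $\rho=\infty$, the bound $\chi\ge\kappa_2uy$ then restricts us to a compact set. If $\rho<\infty$, keep only the jumps with $i=0$, respectively $j=1$, to get
$$\chi_u\ge T'(u)-\epsilon^{-2},\qquad \chi_y\ge \frac{\epsilon\,(T'(y)-\kappa_1)}{2\rho}-\epsilon^{-2}.$$
So there is $\rho'\in(\epsilon,\rho)$ such that lowering any coordinate larger than $\rho'$ to $\rho'$ decreases $\chi$. The infimum is therefore attained in $[\epsilon,\rho']^2$.

**Tilting.** Let $(u_0,y_0)$ be the critical point and let $\mu=\chi(u_0,y_0)$. Let $X$ take the value $(a,b)$ with probability $u_0^{-a}y_0^b/\mu$ times the total weight of the steps $(a,b)$.

Criticality gives $\mathbb EX=0$. All moments are finite because $(u_0,y_0)$ is interior to the domain of convergence. The covariance matrix is
$$\frac1\mu\begin{pmatrix}u_0^2\chi_{uu}&-u_0y_0\chi_{uy}\\-u_0y_0\chi_{uy}&y_0^2\chi_{yy}\end{pmatrix},$$
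so the correlation coefficient is $-c$.

Since $\kappa_1\kappa_2>0$, the support of $X$ contains $(1,0)$, $(0,-1)$, $(-1,0)$ and $(-1,1)$. Their differences include $(0,1)$ and $(1,-1)$, which generate $\mathbb Z^2$. In particular $|c|<1$.

From any point of $\mathbb N^2$, the walk can repeat the steps $(1,0),(1,0),(-1,1)$ forever. The walk with increments $-X$ can repeat $(1,0),(0,1)$ forever. So the local limit theorem applies.

An $m$-step walk from $(g,h)$ to the origin has probability equal to its weight times $u_0^gy_0^{-h}\mu^{-m}$. Hence, for each fixed $(g,h)\in\mathbb N^2$,
$$w_m(g,h)\sim A(g,h)\,\mu^mm^{-\alpha},\qquad A(g,h)>0 .$$
By (6), $V_n^\tau\mu^{-n}n^\alpha$ converges to $K=A(1,0)-A(2,0)/\mu$. By (5), $V_n^\tau\ge\kappa_1w_{n-1}(0,0)$, so $K\ge\kappa_1A(0,0)/\mu>0$. ∎

Two known cases provide checks for $\tau=312$. The weights $\kappa_q=1$ give $\mu\approx5.729$ and $\alpha\approx4.515$, as in [13]. The Catalan weights give $\mu=8$, $c=\frac12$ and $\alpha=4$, in agreement with the Baxter numbers found in [3].

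## 5. The pattern 321

We use the following consequence of the theory of G-functions, stated in [2, Theorem 3]. If an integer sequence is asymptotic to $K\mu^nn^{-\alpha}$ with $K>0$ and $\alpha$ irrational, then its generating function is not D-finite.

**Lemma 7.** *If $0<c<1$ and $c^2$ is algebraic with a negative real conjugate, then $\pi/\arccos c$ is irrational.*

*Proof.* Otherwise $4c^2=2+\eta+\eta^{-1}$ for some root of unity $\eta$. All conjugates of such a number lie in $[0,4]$. ∎

At a critical point, $c$ is unchanged if $u$ and $y$ are separately reparametrised by functions with positive derivative. We use the coordinates $a=T(u)$ and $b=T(y)$.

### Proof of Theorem 4

**The exact formula.** With $\kappa_q=1$, recurrence (4) becomes
$$w_{m+1}(g,h)=w_m(g+1,h)+w_m(g,h-1)+\sum_{0\le g'<g}\ \sum_{h'\ge h}w_m(g',h').$$
Let $\Delta$ be the forward difference operator in $g$. For $i,j\ge0$, define the finite sum
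$$f_m(i,j)=\sum_{h\ge0}\binom hj(\Delta^iw_m)(0,h),$$
and set $f_m=0$ outside $\mathbb N^2$.

Apply this transform to the three terms of the recurrence.

- The shift in $g$ is $1+\Delta$. So the first term gives $f_m(i,j)+f_m(i+1,j)$.
- Since $\binom{h+1}j=\binom hj+\binom h{j-1}$, the second term gives $f_m(i,j)+f_m(i,j-1)$.
- The sum over $g'<g$ vanishes at $g=0$ and is undone by $\Delta$. Also $\sum_{h\le h'}\binom hj=\binom{h'}j+\binom{h'}{j+1}$. So the third term gives $f_m(i-1,j)+f_m(i-1,j+1)$.

Therefore
$$f_{m+1}(i,j)=2f_m(i,j)+f_m(i+1,j)+f_m(i,j-1)+f_m(i-1,j)+f_m(i-1,j+1).$$
The initial values are $f_0(i,0)=(-1)^i$ and $f_0(i,j)=0$ for $j>0$.

Thus $f_m(0,0)$ is the signed count of $m$-step walks as in the theorem, with two kinds of zero step also allowed. By (5), $V_n^{321}=f_{n-1}(0,0)$. Choosing the positions and kinds of the zero steps gives the formula.

**Asymptotics.** Here $T(z)=z/(1-z)$, so
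$$\chi=2+\frac1a+\frac1b+a(1+b),\qquad a,b>0 .$$
The critical equations are $a^{-2}=1+b$ and $a=b^{-2}$. Hence $b=\xi$ and $a=\xi^{-2}$, which gives the stated $\mu$. At this point
$$\chi_{aa}=2\xi^6,\qquad \chi_{bb}=2\xi^{-3},\qquad \chi_{ab}=1,$$
so $c=\frac12\xi^{-3/2}$. Theorem 3(a) gives the asymptotics.

The polynomial $t^4-t-1$ is irreducible modulo 2 and has a root in $(-1,0)$. So $c^2=\xi^{-3}/4$ has a negative conjugate. By Lemma 7, $\alpha$ is irrational, and the generating function is not D-finite. ∎

The values $\varepsilon(0),\dots,\varepsilon(5)$ are $1,-1,2,-2,3,3$. They give $1,1,2,6,19,65$ configurations for $n=1,\dots,6$.

### Proof of Theorem 5

Take $\kappa_q=C_q$, so that $V_n^{321}=|s^{-1}(\mathrm{Av}_n(321))|$. Now $T=z(1+T)^2$. Hence $u=a/(1+a)^2$ and $y=b/(1+b)^2$, with $0<a,b<1$. Put $\delta=1-ab$. From
$$y-u=\frac{(b-a)\,\delta}{(1+a)^2(1+b)^2}$$
we obtain
$$\chi=\frac{(1+a)^2}a+G,\qquad\text{where}\quad G=\frac{(1+b)^2}{b\,\delta}.$$
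The first derivatives are
$$\chi_a=1-\frac1{a^2}+\frac{(1+b)^2}{\delta^2},\qquad \chi_b=G\Bigl(\frac2{1+b}-\frac1b+\frac a\delta\Bigr).$$

Take $a=1/\sqrt5$ and $b=5-2\sqrt5$, both of which lie in $(0,1)$. Then
$$\delta=3-\sqrt5,\qquad 1+b=2\delta,\qquad b(1+a)=\delta,\qquad G=4(1+a).$$
These identities give $\chi_a=\chi_b=0$, so this is the unique critical point. Its value is
$$\mu=6+5a+a^{-1}=6+2\sqrt5 .$$

The second derivatives at this point are
$$\chi_{aa}=\frac2{a^3}+\frac{2b(1+b)^2}{\delta^3}=10+8\sqrt5,$$
$$\chi_{ab}=\frac{2(1+a)(1+b)}{\delta^3}=\frac G{\delta^2}=\frac{25+11\sqrt5}5,$$
$$\chi_{bb}=G\Bigl(\frac1{b^2}+\frac{a^2}{\delta^2}-\frac2{(1+b)^2}\Bigr)=\chi_{ab}\Bigl(\frac9{10}+\frac2{\sqrt5}\Bigr).$$
Hence $c>0$ and
$$c^2=\frac{25+11\sqrt5}{125+56\sqrt5}=\frac4{9+5\sqrt5}.$$
Theorem 3(a) gives the asymptotics. The conjugate $4/(9-5\sqrt5)$ is negative. By Lemma 7, $\alpha$ is irrational, and the generating function is not D-finite.

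The description of the class by forbidden patterns is known [6], and we recall the argument. For $x>y$, the entry $x$ precedes $y$ in $s(\sigma)$ exactly when $\sigma$ has a subsequence $x,x',y$ with $x'>x$. So $s(\sigma)$ contains 321 exactly when $\sigma$ has a subsequence $x,x',y,y',z$ with $x'>x>y>z$ and $y'>y$. The three possible ranks of $y'$ give the patterns 45231, 35241 and 34251. ∎

Formula (5) gives $1,2,6,24,117,652$ for $n=1,\dots,6$. As expected, $117=5!-3$.

## 6. The patterns 132 and 231

### Proof of Theorem 2

We use Defant's hook decomposition [4, Lemma 3.2 and Section 5], keeping the weights. We then solve the resulting equation for arbitrary $T$, using the differentiation technique of Bousquet-Mélou and Jehanne [9].

Let $B(m,\ell)$ be the total weight of the VHCs of all permutations consisting of some $\sigma\in\mathrm{Av}_m(\tau)$ followed by the *tail* $m+1,\dots,m+\ell$. Set $B(0,0)=0$, and define
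$$I(x,z)=\sum_{m,\ell\ge0} B(m,\ell)x^mz^\ell,\qquad F(x)=I(x,0)=\sum_{n\ge1}V_n^\tau x^n .$$
Note that $I(0,z)=T(z)$.

Write $\sigma\in\mathrm{Av}_{m+1}(\tau)$ as $L\,(m+1)\,R$. For $\tau=231$, every entry of $L$ is smaller than every entry of $R$. For $\tau=132$, every entry of $L$ is larger than every entry of $R$. In both cases the standardisations of $L$ and $R$ are arbitrary $\tau$-avoiders.

If $R$ is empty, the contribution to $B(m+1,\ell)$ is $B(m,\ell+1)$.

If $R$ has length $i\ge1$, the hook starting at the entry $m+1$ ends at the $j$th tail entry for some $1\le j\le\ell$. By (H2), the other hooks form two independent, arbitrary VHCs:

- one on $R$ followed by $j-1$ tail entries;
- one on $L$ followed by $m+1$ and the last $\ell-j$ tail entries.

The colour class of the removed hook becomes colour 0 of the first configuration. All other colour classes are unchanged, so the weights multiply. Thus
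$$B(m+1,\ell)=B(m,\ell+1)+\sum_{i=1}^m\sum_{j=1}^\ell B(m-i,\ell-j+1)\,B(i,j-1). \tag{7}$$

Introduce the power series $J=(I-T(z))/x$ and $M=(I-F(x))/z$. Then (7) reads $J=M+xzJM$. Since $F=T(z)+xJ-zM$, we obtain
$$F(x)=T(z)-zM+\frac{xM}{1-xzM}. \tag{8}$$

By recursion on coefficients, there is a unique power series $Z(x)=x+O(x^2)$ satisfying
$$Z=xY^2,\qquad\text{where}\quad Y=\frac1{1-xZM(x,Z)}.$$
The partial derivative of the right side of (8) with respect to $M$ is $x(1-xzM)^{-2}-z$, which vanishes at $z=Z$. Differentiate (8) with respect to $z$, and separately with respect to $x$, and then put $z=Z$. Writing $M$ for $M(x,Z)$, we get
$$T'(Z)=M-x^2M^2Y^2,\qquad F'(x)=MY^2 .$$

Now $xZMY=Y-1$ and $Z=xY^2$. Therefore
$$Z^2T'(Z)=Y(Y-1)-(Y-1)^2=Y-1,\qquad x^2F'(x)=1-\frac1Y .$$
With $\varphi(z)=1+z^2T'(z)$, this says
$$Z=x\,\varphi(Z)^2,\qquad x^2F'(x)=1-\frac1{\varphi(Z)}.$$
Lagrange inversion gives
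$$nV_n^\tau=[x^{n+1}]\Bigl(1-\frac1{\varphi(Z)}\Bigr)=\frac1{n+1}[z^n]\,\varphi'\varphi^{2n}=\frac1{2n+1}[z^{n+1}]\,\varphi^{2n+1}.$$

Since $\varphi=1+\sum_q q\kappa_qz^{q+1}$, the multinomial theorem gives the product formula. For $\kappa_q=1$ we have $\varphi=1+z^2/(1-z)^2$, and the binomial theorem gives the last formula. ∎

The last formula yields $1,1,2,5,14,43,140,477$ for $n=1,\dots,8$, matching the interval counts in [11].

### Proof of Theorem 3(b)

The function $\varphi(z)^2/z$ tends to infinity at both ends of $(0,\rho)$. At a minimiser $\zeta$ we have $\zeta\varphi'(\zeta)/\varphi(\zeta)=1/2$.

The distribution with probability generating function $\varphi(\zeta z)/\varphi(\zeta)$ therefore has mean $1/2$. It has finite variance $\nu^2>0$, and its support contains $0$, $2$ and $3$. By the classical local limit theorem, a sum of $2n+1$ independent copies equals $n+1$ with probability asymptotic to $1/(2\nu\sqrt{\pi n})$. Theorem 2 now gives
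$$V_n^\tau\sim\frac{\varphi(\zeta)}{4\zeta\nu\sqrt\pi}\Bigl(\frac{\varphi(\zeta)^2}{\zeta}\Bigr)^nn^{-5/2}. \qquad ∎$$

## 7. Defant's remaining conjecture

The same decomposition proves [4, Conjecture 11.2]. Defant notes there that $\mathrm{Av}(132,3241)$ and $\mathrm{Av}(231,2143)$ have the same numbers of VHCs, so it suffices to treat the second class.

**Proposition 8.** *Counting one configuration for $n=0$,*
$$\sum_{n\ge0}|\mathrm{VHC}(\mathrm{Av}_n(231,2143))|\,x^n=\frac{1+x^2-\sqrt{1-4x+2x^2+x^4}}{2x}.$$

*Proof.* Define $B$, $I$ and $F$ as in Section 6 for this class, with $T(z)=z/(1-z)$.

Consider $\sigma=L\,(m+1)\,R$ with all entries of $L$ smaller than all entries of $R$. If $R$ is empty, then $\sigma$ is in the class exactly when $L$ is. If $R$ is nonempty, then $\sigma$ is in the class exactly when $L$ is increasing and $R$ is in the class.

So (7) holds with the factor $B(m-i,\ell-j+1)$ replaced by 1. In generating functions this reads
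$$\bigl(I-T(z)\bigr)\Bigl(z-x-\frac{xz^2}{(1-x)(1-z)}\Bigr)=x\bigl(T(z)-F(x)\bigr).$$
Let $Z=x+O(x^2)$ be the power series at which the second factor on the left vanishes. Then $F=T(Z)$, so $W=1+F$ equals $1/(1-Z)$. Substituting $Z=1-1/W$ into the equation for $Z$ gives
$$xW^2-(1+x^2)W+1=0 .$$
The power series solution of this quadratic is the stated expression. ∎

## References

1. I. Axelrod-Freed, *312-avoiding reduced valid hook configurations and duck words*, Enumer. Combin. Appl. 1 (2021), #S2R14.
2. A. Bostan, K. Raschel and B. Salvy, *Non-D-finite excursions in the quarter plane*, J. Combin. Theory Ser. A 121 (2014); arXiv:1205.3300.
3. M. Bouvel and O. Guibert, *Refined enumeration of permutations sorted with two stacks and a $D_8$-symmetry*, Ann. Comb. 18 (2014).
4. C. Defant, *Motzkin intervals and valid hook configurations*, arXiv:1904.10451.
5. C. Defant, *Preimages under the stack-sorting algorithm*, Graphs Combin. 33 (2017); arXiv:1511.05681.
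6. C. Defant, *Stack-sorting preimages of permutation classes*, Sém. Lothar. Combin. 82 (2020), B82b; arXiv:1809.03123.
7. C. Defant, *Enumeration of stack-sorting preimages via a decomposition lemma*, Discrete Math. Theor. Comput. Sci. 22:2 (2021), #3.
8. C. Defant, *Troupes, cumulants, and stack-sorting*, Adv. Math. 399 (2022); arXiv:2004.11367.
9. M. Bousquet-Mélou and A. Jehanne, *Polynomial equations with one catalytic variable, algebraic series and map enumeration*, J. Combin. Theory Ser. B 96 (2006).
10. D. Denisov and V. Wachtel, *Random walks in cones*, Ann. Probab. 43 (2015), 992–1044.
11. W. Fang, *A partial order on Motzkin paths*, arXiv:1801.04809.
12. S. Garrabrant and I. Pak, *Pattern avoidance is not P-recursive*, preprint (2015).
13. M. Sankar, *Further bijections to pattern-avoiding valid hook configurations*, arXiv:1910.08895.
14. R. Simion and F. W. Schmidt, *Restricted permutations*, European J. Combin. 6 (1985).
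15. D. Zeilberger, *A proof of Julian West's conjecture that the number of two-stack-sortable permutations of length $n$ is $2(3n)!/((n+1)!(2n+1)!)$*, Discrete Math. 102 (1992).
16. P. Zinn-Justin, *$q$-Difference equations for two classes of pattern avoiding permutations*, arXiv:2608.09078.
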